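\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\meas}{\operatorname{meas}}

\title{The range of the full moment conjecture and the maximum of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conrey, Farmer, Keating, Rubinstein and Snaith conjectured that the $2k$-th moment of the Riemann zeta function is given by a polynomial of degree $k^2$ in $\log T$. We evaluate this polynomial uniformly in the range of $k$ that governs the extreme values of zeta. We then show, unconditionally, that the conjecture breaks down at an explicit integer $k_T\sim\sqrt{2\log T/\log\log T}$, half of the limit found by Farmer, Gonek and Hughes. If it holds to within a power of $\log T$ at $k_T-1$ and $k_T$, then the maximum of $|\zeta(1/2+it)|$ on $[0,T]$ is determined to within a power of $\log T$.
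\end{abstract}

\section{Introduction}

For a positive integer $k$, put
\[
M_k(T)=\int_0^T|\zeta(1/2+it)|^{2k}\,dt,\qquad m_T=\max_{0\le t\le T}|\zeta(1/2+it)|.
\]
The full moment conjecture \cite{CFKRS} asserts, for fixed $k$, that
\begin{equation}\label{eq:conj}
M_k(T)\sim I_k(T):=\int_0^T P_k\Big(\log\frac t{2\pi}\Big)\,dt,\qquad
P_k(x)=\sum_{r=0}^{k^2}c_r(k)x^{k^2-r}.
\end{equation}
The polynomial $P_k$ is defined in \eqref{eq:P} below. Its leading coefficient is the one predicted by Keating and Snaith \cite{KS}:
\[
c_0(k)=\frac{a_kg_k}{k^2!},\qquad \frac{g_k}{k^2!}=\prod_{j=0}^{k-1}\frac{j!}{(j+k)!},\qquad
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\int_0^1e^{kZ_p(\phi)}\,d\phi .
\]
Here and later $e(\phi)=e^{2\pi i\phi}$, and
\[
Z_p(\phi)=-\log\Big|1-\frac{e(\phi)}{\sqrt p}\Big|^2,\qquad
Y_p(\phi)=2\sum_{m\ge1}\frac{\cos2\pi m\phi}{p^{m/2}} .
\]
Let $\E_{p,k}$ denote expectation for the probability density on $[0,1]$ proportional to $e^{kZ_p}$. With $\gamma$ the Euler constant and $\log(s\zeta(1+s))=\sum_{n\ge1}\eta_ns^n$, define
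\begin{align}
\tau_k&=2\gamma k+\sum_p\Big(\frac{2k}{p-1}-\E_{p,k}Y_p\Big)\log p,\label{eq:tau}\\
Q_k(\theta)&=2\eta_2\theta^2+\sum_p\Big(\log\E_{p,k}\,p^{-\theta(Y_p-\E_{p,k}Y_p)}-\frac{p\log^2p}{(p-1)^2}\,\theta^2\Big).\label{eq:Q}
\end{align}
Throughout, $T$ is large, $L=\log T$ and $\ell=\log\log T$.

\subsection{Results}

Our purpose is to find how large $k$ may be in \eqref{eq:conj}, and what \eqref{eq:conj} then says about $m_T$. The relevant $k$ have $k^2\log k\asymp L$. We evaluate $P_k$ there in sections~\ref{sec:char} and~\ref{sec:unif}.

\begin{thm}\label{thm:1}
Fix $C_0\ge1$ and write $y=x+\tau_k$. Then, as $k\to\infty$, uniformly in $y\ge (k^2\log k)/C_0$,
\[
P_k(x)=c_0(k)\,y^{k^2}\exp\big(Q_k(k^2/y)\big)\Big[1+O\Big(\frac1k\Big)\Big],
\qquad Q_k(k^2/y)\ll\frac{k^4\log^2k}{y^2}\ll1 .
\]
\end{thm}

This leads us to define, for $0\le h\le L$,
\begin{equation}\label{eq:V}
\psi(k)=\log c_0(k)+k^2\log(L+\tau_k),\qquad
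V(h)=\min_{1\le k\le2\sqrt{L/\ell}}\frac{h+\psi(k)}{2k},
\end{equation}
the minimum being over integers. Let $V_T=V(L)$, and let $k_T$ be the least $k$ at which this minimum is attained. Lemma~\ref{lem:psi} will give
\begin{equation}\label{eq:Vasymp}
k_T\sim\sqrt{2L/\ell},\qquad
V_T=\sqrt{\tfrac12L\,\big(\ell-\log\ell+3-2\gamma-5\log2+o(1)\big)} .
\end{equation}

Fix $B>0$. Call $k$ \emph{good at height $T$} if
\[
L^{-B}\le M_k(T)/I_k(T)\le L^{B}.
\]
This asks for much less than \eqref{eq:conj}. Even so, it fails for nearly every $k$ past $k_T$. The next two theorems are proved in section~\ref{sec:max}.

\begin{thm}\label{thm:2}
Fix $D\ge2$, and let $T$ be sufficiently large. If $k$ and $k+j$ are good and
$k_T\le k<k+j\le D\sqrt{L/\ell}$, then $j(j-1)\le4B$.
In particular, for $B<1/2$, at most two integers in $[k_T,D\sqrt{L/\ell}]$ are good, and $k_T$ and $k_T+2$ are never both good.
\end{thm}

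\begin{thm}\label{thm:3}
Suppose that $k_T-1$ and $k_T$ are good. Then, for $T$ sufficiently large,
\[
L^{-B-1}e^{V_T}\le m_T\le(1+o(1))\,e^{V_T}.
\]
In particular,
\[
\log m_T=\sqrt{\tfrac12\log T\,\big(\log\log T-\log\log\log T+3-2\gamma-5\log2+o(1)\big)}.
\]
Furthermore, uniformly for all integers $k\ge k_T$,
\begin{equation}\label{eq:freeze}
\log M_k(T)=2kV_T+O\big((k-k_T+1)\ell\big).
\end{equation}
\end{thm}

So, under this hypothesis, $\log M_k(T)$ is essentially linear in $k$ beyond $k_T$, whereas the conjectured expression remains strictly convex. In section~\ref{sec:freq} we locate the values of zeta of every prescribed frequency.

\begin{thm}\label{thm:4}
Suppose that every $k\le k_T$ is good. There is a constant $C=C(B)$ such that, for $T$ sufficiently large and $L^3\le H\le T$,
\[
\meas\big\{t:|\zeta(\tfrac12+it)|\ge L^{C}e^{V(\log H)}\big\}\le\frac TH\le
\meas\big\{t:|\zeta(\tfrac12+it)|\ge L^{-C}e^{V(\log H)}\big\},
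\]
where $t$ runs over $[0,T]$.
\end{thm}

Theorems~\ref{thm:1} and~\ref{thm:2} are unconditional. Theorems~\ref{thm:3} and~\ref{thm:4} are not, and we cannot verify their hypotheses. Thus we fall short of proving the conjecture of Farmer, Gonek and Hughes that $\log m_T\sim\sqrt{L\ell/2}$. Nor do we improve the unconditional bound $\log m_T\ge(\sqrt2+o(1))\sqrt{L\log\ell/\ell}$ of de la Bret\`eche and Tenenbaum \cite{BT}, which sharpened that of Bondarenko and Seip \cite{BS}.

\subsection{Motivation and connections to earlier work}

The idea of estimating $m_T$ by letting $k$ grow with $T$ goes back to Conrey and Gonek \cite{CG}, and was developed in \cite[\S3]{FGH}. There the Keating--Snaith leading term is assumed at $k=\sqrt{2L/\ell}$ to bound $\log m_T$ from above, and at $k=\sqrt{8L/\ell}$ to bound it from below. Both bounds equal $\sqrt{L\ell/2}+O(\sqrt{L/\ell}\,\log\ell)$, and the conjecture is shown not to extend past $(2\sqrt2+\varepsilon)\sqrt{L/\ell}$.

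Those two hypotheses are in fact incompatible. The proof of Theorem~\ref{thm:2} applies unchanged to the leading term alone, on replacing $\tau_k$ by $0$, and lowers the limit from $2\sqrt2$ to $\sqrt2$. Theorem~\ref{thm:3} recovers the lower bound from a hypothesis that stops at the breakdown point, and reduces the error in $\log m_T$ to $O(\ell)$. To do so we compare consecutive moments, which requires two-sided control of the whole polynomial $P_k$.

Hiary and Rubinstein began the study of moment polynomials for large $k$ with the extreme value problem in mind. In \cite{HR1} they treated all the coefficients in the unitary case. In \cite{HR2} they proved that $\tau_k\sim4k\log k$, and that
\[
c_r(k)=c_0(k)\binom{k^2}{r}\tau_k^r\,\big[1+O(r^2/k^2)\big],\qquad r\le k^\beta,\quad\beta<1 .
\]
The shift $x\mapsto x+\tau_k$ is theirs. For $k\asymp k_T$, however, the largest terms of $P_k(L)$ have $r\asymp k$, just outside this range. Their upper bound for $m_T$ therefore relied on a further conjecture about the remaining coefficients, which Theorem~\ref{thm:1} allows us to avoid.

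Our starting point, lemma~\ref{lem:char}, is a form of Dehaye's expansion \cite{D} of $c_r(k)$ in dimensions of skew Young diagrams. We write it in terms of the characters of a single square diagram, so that a theorem of F\'eray and \'Sniady can be applied.

\subsection{Basic facts}

For $z=(z_1,\dots,z_k)$ and $w=(w_1,\dots,w_k)$ near $0$, let
\[
R(z,w)=\prod_{i,j}(z_i+w_j)\zeta(1+z_i+w_j)\prod_pA_p(z,w),
\]
where
\[
A_p(z,w)=\prod_{i,j}\big(1-p^{-1-z_i-w_j}\big)\int_0^1\prod_{j}
\Big(1-\frac{e(\phi)}{p^{1/2+z_j}}\Big)^{-1}\Big(1-\frac{e(-\phi)}{p^{1/2+w_j}}\Big)^{-1}d\phi .
\]
The product over $p$ converges uniformly near $0$, and $R(0,0)=a_k$. For $f(z,w)$ analytic at $0$ and symmetric in each group of variables, put
\begin{equation}\label{eq:bracket}
\langle f\rangle=\lim_{\alpha\to0}\sum_{\substack{J\subset\{1,\dots,2k\}\\|J|=k}}
\frac{f(\alpha_J,-\alpha_{J^c})}{\prod_{i\in J,\,j\notin J}(\alpha_i-\alpha_j)} .
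\end{equation}
By \cite[Lemma 2.5.3]{CFKRS}, the usual $2k$-fold residue defining $P_k$ equals
\begin{equation}\label{eq:P}
P_k(x)=\Big\langle R(z,w)\exp\Big(\frac x2\sum_j(z_j+w_j)\Big)\Big\rangle .
\end{equation}

The asymptotics of the Barnes $G$-function, and the estimate $\log a_k=-k^2\log(2e^\gamma\log k)+o(k^2)$ of \cite{CG}, give
\begin{equation}\label{eq:c0}
k^{-2}\log c_0(k)=-\log k-\log\log k+\tfrac32-\gamma-3\log2+o(1).
\end{equation}

For a partition $\mu$, let $|\mu|$ be its size and let $\|\mu\|$ be its size minus its number of parts. Let $\chi$ be the irreducible character of $S_{k^2}$ indexed by the $k\times k$ square. Its degree is $g_k$, by the hook length formula. For $|\mu|\le k^2$, write $\hat\chi(\mu)=\chi(\mu\cup1^{k^2-|\mu|})/g_k$. The square is self-conjugate, so $\hat\chi(\mu)=0$ when $\|\mu\|$ is odd. Theorem~1 of \cite{FS}, applied to the square, states that there is an absolute constant $A\ge1$ with
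\begin{equation}\label{eq:FS}
|\hat\chi(\mu)|\le\Big(A\max\Big(\frac1k,\frac{\|\mu\|}{k^2}\Big)\Big)^{\|\mu\|}.
\end{equation}

\section{An expansion in characters}\label{sec:char}

We first rewrite $R$ in terms of power sums. Let $u_1,u_2,\dots$ be independent variables, and make the substitution
\begin{equation}\label{eq:sub}
\sum_iz_i^j\mapsto u_j,\qquad\sum_iw_i^j\mapsto(-1)^{j-1}u_j .
\end{equation}
Then $\sum_ip^{-mz_i}$ and $\sum_ip^{-mw_i}$ become $k+\xi_m$ and $k+\xi'_m$, where
\[
\xi_m=\sum_{j\ge1}\frac{(-m\log p)^j}{j!}u_j,\qquad
\xi'_m=-\sum_{j\ge1}\frac{(m\log p)^j}{j!}u_j .
\]
Expanding the logarithm of each factor of $A_p$, we find that $\log(A_p/A_p(0,0))$ becomes $\mathcal L_p+\mathcal Q_p$, with
\begin{gather*}
X_p=\sum_{m\ge1}\frac{\xi_me(m\phi)+\xi'_me(-m\phi)}{mp^{m/2}},\\
\mathcal L_p=\E_{p,k}X_p-k\sum_{m\ge1}\frac{\xi_m+\xi_m'}{mp^m},\qquad
\mathcal Q_p=\log\E_{p,k}e^{X_p-\E_{p,k}X_p}-\sum_{m\ge1}\frac{\xi_m\xi'_m}{mp^m}.
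\end{gather*}
Likewise, the logarithm of the product of zetas becomes $\mathcal L_\infty+\mathcal Q_\infty$, with
\[
\mathcal L_\infty=2k\sum_{n\text{ odd}}\eta_nu_n,\qquad
\mathcal Q_\infty=\sum_{n\ge2}\eta_n\sum_{l=1}^{n-1}\binom nl(-1)^{n-l-1}u_lu_{n-l}.
\]
Let $\mathcal L$ and $\mathcal Q$ be the sums of these series over all primes and $\infty$. Their convergence is proved in lemma~\ref{lem:polydisc}.

The form $\mathcal L$ is linear. It involves only odd $j$, because $\E_{p,k}$ is invariant under $\phi\mapsto-\phi$ and $\xi_m+\xi_m'$ involves only odd $j$. The series $\mathcal Q$ has no constant or linear term. If $u=(\theta,0,0,\dots)$, then $\xi_m=\xi'_m=-m\theta\log p$ and $X_p=-\theta Y_p\log p$. Comparing with \eqref{eq:tau} and \eqref{eq:Q}, we get
\[
\mathcal L=\tau_ku_1+\sum_{j\ge3}b_ju_j,\qquad \mathcal Q(\theta,0,0,\dots)=Q_k(\theta),
\]
for certain numbers $b_j$. Writing $u_\mu=\prod_iu_{\mu_i}$, define $F_\mu$ by
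\[
\exp\Big(\sum_{j\ge3}b_ju_j+\mathcal Q\Big)=\sum_\mu F_\mu u_\mu .
\]

\begin{lem}\label{lem:char}
With $y=x+\tau_k$,
\begin{equation}\label{eq:char}
P_k(x)=c_0(k)\sum_{|\mu|\le k^2}F_\mu\,\hat\chi(\mu)\,\frac{k^2!}{(k^2-|\mu|)!}\,y^{k^2-|\mu|}.
\end{equation}
\end{lem}

\begin{proof}
Multiplying the sum in \eqref{eq:bracket} by the Vandermonde determinant $\Delta(\alpha)$ gives an alternating analytic function. So the sum is itself analytic. If $f$ is homogeneous of degree $n$, the sum is homogeneous of degree $n-k^2$. Hence $\langle f\rangle$ depends only on the part of $f$ of degree $k^2$.

At $(z,w)=(\alpha_J,-\alpha_{J^c})$, the polynomial $\sum_iz_i^j+(-1)^j\sum_iw_i^j$ equals $\sum_i\alpha_i^j$. This does not depend on $J$ and tends to $0$, so $\langle\cdot\rangle$ annihilates the ideal that these polynomials generate. We may therefore make the substitution \eqref{eq:sub} in \eqref{eq:P}, reading $u_j$ as $\sum_iz_i^j$. To be precise, we do so for a finite Euler product and pass to the limit in the finitely many Taylor coefficients involved. This gives
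\[
P_k(x)=a_k\sum_\mu F_\mu\langle u_\mu e^{yu_1}\rangle .
\]

Now take $f$ to be a Schur polynomial $s_\lambda(z)$, with $|\lambda|=k^2$. By Laplace expansion, the sum in \eqref{eq:bracket} is
\[
\frac{\det\big(\alpha_i^{\lambda_1+k-1},\dots,\alpha_i^{\lambda_k},\alpha_i^{k-1},\dots,1\big)_{i\le2k}}
{\det\big(\alpha_i^{2k-1},\dots,1\big)_{i\le2k}} .
\]
The numerator has a repeated column unless $\lambda_k\ge k$. That forces $\lambda$ to be the square, and then the quotient is $1$. By the Frobenius character formula, $\langle u_\nu\rangle=\chi(\nu)$ for $|\nu|=k^2$. Thus
\[
\langle u_\mu e^{yu_1}\rangle=g_k\,\hat\chi(\mu)\,\frac{y^{k^2-|\mu|}}{(k^2-|\mu|)!}
\]
for $|\mu|\le k^2$, and the left side is zero for larger $\mu$.
\end{proof}

As a check, consider the unitary case, where $\zeta(1+s)$ is replaced by $(1-e^{-s})^{-1}$ and there is no Euler product. Then $\tau_k=k$ and $\eta_2=-1/24$. Formula \eqref{eq:char} gives $c_2(k)/c_0(k)=k^2\binom{k^2}2(1-1/(6k^2))$, in agreement with \cite{HR1}.

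\section{A uniform asymptotic}\label{sec:unif}

In this section $k$ is large, and $\rho=8AC_0/\log k$. Implied constants may depend on $C_0$. Note that $k^\rho\ll1$.

\begin{lem}\label{lem:polydisc}
On the polydisc $|u_j|\le\rho^j$, $j\ge1$, the series $\mathcal L$ and $\mathcal Q$ converge uniformly, and $\mathcal L\ll k$, $\mathcal Q\ll1$.
\end{lem}

\begin{proof}
Since $s\zeta(1+s)$ has no zero in $|s|<3$, we have $\eta_n\ll2^{-n}$. So $\mathcal L_\infty\ll k$ and $\mathcal Q_\infty\ll1$.

For a prime $p$, put $\delta_p=\rho\,p^{\rho-1/2}\log p$, which is $O(\rho)$. On the polydisc,
\[
|\xi_m|,\ |\xi'_m|\le p^{m\rho}-1\le m\rho\,p^{m\rho}\log p .
\]
Hence $X_p\ll\delta_p$, and
\[
\mathcal L_p\ll\delta_p(1+kp^{-1/2}),\qquad\mathcal Q_p\ll\delta_p^2 .
\]
For $p\le k^2$ we have $\delta_p\ll\rho p^{-1/2}\log p$. These primes therefore contribute $O(k\rho\log k)=O(k)$ to $\mathcal L$, and $O(\rho^2\log^2k)=O(1)$ to $\mathcal Q$.

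For $p>k^2$, the density of $\E_{p,k}$ is
\begin{equation}\label{eq:density}
1+2kp^{-1/2}\cos2\pi\phi+O(k^2/p).
\end{equation}
It follows that
\begin{align*}
\E_{p,k}X_p&=k(\xi_1+\xi_1')/p+O(\delta_pk^2/p),\\
\log\E_{p,k}e^{X_p-\E_{p,k}X_p}&=\tfrac12\int_0^1X_p^2\,d\phi+O(\delta_p^2kp^{-1/2}+\delta_p^3).
\end{align*}
Here $\frac12\int_0^1X_p^2\,d\phi=\sum_m\xi_m\xi'_m/(m^2p^m)$. So the terms with $m=1$ cancel in both $\mathcal L_p$ and $\mathcal Q_p$. Using $\delta_p\le p^{2\rho-1/2}$, we are left with
\[
\mathcal L_p\ll k^2p^{2\rho-3/2},\qquad\mathcal Q_p\ll kp^{6\rho-3/2}.
\]
Finally, $\sum_{p>k^2}p^{6\rho-3/2}\ll k^{12\rho-1}\ll1/k$.
\end{proof}

In particular, $Q_k(\theta)$ is bounded on $|\theta|\le\rho$. It has a double zero at $0$, so $Q_k(\theta)\ll|\theta|^2\log^2k$ there. Theorem~\ref{thm:1} is thus contained in the next lemma.

\begin{lem}\label{lem:unif}
For $y=x+\tau_k\ge(k^2\log k)/C_0$,
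\[
P_k(x)=c_0(k)\,y^{k^2}\big[e^{Q_k(k^2/y)}+O(1/k)\big].
\]
Also, for every real $x$ and every $W\ge\max(|y|,(k^2\log k)/C_0)$, we have $P_k(x)\ll c_0(k)W^{k^2}$.
\end{lem}

\begin{proof}
Let $\theta=k^2/y$, so that $0<\theta\le\rho/(8A)$. Write $e^{\mathcal Q}=\sum_\mu G_\mu u_\mu$. By lemma~\ref{lem:polydisc} and Cauchy's estimate,
\[
b_j\ll k\rho^{-j},\qquad G_\mu\ll\rho^{-|\mu|}.
\]
Let $0<\epsilon\le2A$ and $r_j=\theta^j\epsilon^{j-1}$. Then $r_j\rho^{-j}\le4^{-j}$, and
\[
\sum_\mu|F_\mu|\theta^{|\mu|}\epsilon^{\|\mu\|}
\ll\exp\Big(\sum_{j\ge3}|b_j|r_j\Big)\prod_{j\ge1}(1-r_j\rho^{-j})^{-1}\ll e^{O(k\epsilon^2)}.
\]
Consequently,
\begin{equation}\label{eq:Ss}
S_s:=\sum_{\|\mu\|=s}|F_\mu|\theta^{|\mu|}\ll\epsilon^{-s}e^{O(k\epsilon^2)}.
\end{equation}

Divide \eqref{eq:char} by $c_0(k)y^{k^2}$, and group the terms according to $s=\|\mu\|$. By \eqref{eq:FS}, the terms with a given $s\ge1$ have absolute sum at most $S_s(A\max(1/k,s/k^2))^s$. Those with $s=1$ vanish.

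For $2\le s\le k$, choose $\epsilon=k^{-1/2}$ in \eqref{eq:Ss}. The total is $\ll\sum_{s\ge2}(A/\sqrt k)^s\ll1/k$.

For $k<s\le k^2$, choose $\epsilon=2As/k^2$. Then $k\epsilon^2\ll s/k$, and the total is $\ll\sum_{s>k}2^{-s}e^{O(s/k)}\ll1/k$.

There remain the terms with $s=0$, that is, $\mu=1^n$. Here $\hat\chi(\mu)=1$ and $F_\mu=G_\mu$, and they contribute
\[
\sum_{n\ge0}G_{1^n}\theta^n\prod_{i<n}\Big(1-\frac i{k^2}\Big)
=e^{Q_k(\theta)}+O\Big(\sum_n\frac{n^2}{k^2}\,8^{-n}\Big)=e^{Q_k(\theta)}+O(k^{-2}).
\]
This proves the first statement. The same estimates show that the sum of the absolute values of the terms of \eqref{eq:char}, at $y=W$, is $O(c_0(k)W^{k^2})$. That proves the second.
\end{proof}

\section{The critical exponent}\label{sec:crit}

From now on $D\ge2$ is fixed and $K=D\sqrt{L/\ell}$. Implied constants may depend on $B$ and $D$. We set $\psi(0)=0$, and
\[
\sigma_k=\tfrac12\big(\psi(k+1)-\psi(k)\big).
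\]
One should think of $\sigma_k$ as the size of $\log|\zeta|$ on the set that dominates the $2k$-th moment.

\begin{lem}\label{lem:psi}
Uniformly for $1\le k\le K$, we have $\tau_k\ll k\log 2k$ and
\begin{equation}\label{eq:step}
\sigma_k-\sigma_{k-1}=\log(L/k)+O(\log\ell).
\end{equation}
Also, \eqref{eq:Vasymp} holds. If $k(h)$ is the least $k$ attaining the minimum in \eqref{eq:V}, then $k(h)\le k_T$, and
\begin{equation}\label{eq:sandwich}
\sigma_{k(h)-1}\le V(h)\le\sigma_{k(h)},\qquad
\frac{L+\psi(k)}{2k}\le\sigma_k\quad(k_T\le k\le K).
\end{equation}
\end{lem}

\begin{proof}
The definitions of $a_\kappa$ and $\tau_\kappa$ make sense for real $\kappa\in[0,k+1]$. Differentiating $\E_{p,\kappa}$ in $\kappa$ produces joint cumulants with $Z_p$. Both $Y_p$ and $Z_p$ are $2p^{-1/2}\cos2\pi\phi+O(1/p)$, so their cumulants of order $n=2,3$ are $O(p^{-n/2})$. For $p>k^2$, \eqref{eq:density} shows that $\operatorname{Var}Z_p$ and $\operatorname{Cov}(Y_p,Z_p)$ are both $2/p+O(kp^{-3/2})$. Splitting the sums at $p=k^2$, we obtain
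\begin{align*}
(\log a_\kappa)''&=\sum_p\Big(2\log\Big(1-\frac1p\Big)+\operatorname{Var}Z_p\Big)\ll\log\ell,\\
\tau_\kappa'&=2\gamma+\sum_p\Big(\frac2{p-1}-\operatorname{Cov}(Y_p,Z_p)\Big)\log p\ll\log2k,\\
\tau_\kappa''&\ll\sum_pp^{-3/2}\log p\ll1 .
\end{align*}
Since $\tau_0=0$, we have $\tau_\kappa\ll k\log2k=o(L)$. As $k^2\log2k\ll L$, the second derivative of $\kappa^2\log(1+\tau_\kappa/L)$ is $O(1)$. The second difference of $\log(g_k/k^2!)$ is exactly $-\log(16k^2-4)$, and that of $k^2\log L$ is $2\log L$. Adding these up gives \eqref{eq:step}. In particular the $\sigma_k$ increase from $\sigma_0=\frac12\log(L+2\gamma)$, and $\psi(k)\ge0$.

For $k=c\sqrt{L/\ell}$, with $c$ bounded away from $0$ and $\infty$, \eqref{eq:c0} gives
\[
\psi(k)/k^2=\tfrac12\big(\ell-\log\ell+3-2\gamma-4\log2-2\log c\big)+o(1).
\]
Hence $(L+\psi(k))/(2k)\sim(1/(2c)+c/4)\sqrt{L\ell}$. Small $c$ cannot give the minimum, as $\psi\ge0$. So $k_T\sim\sqrt{2L/\ell}$.

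Put $\Lambda=\frac12(\ell-\log\ell+3-2\gamma-5\log2)$. For $k\sim\sqrt{2L/\ell}$, the quantity being minimized is $L/(2k)+k(\Lambda+o(1))/2$. Its minimum is $\sqrt{L(\Lambda+o(1))}$, which proves \eqref{eq:Vasymp}.

Finally, write $v_k=(h+\psi(k))/(2k)$. Then $v_{k+1}=(kv_k+\sigma_k)/(k+1)$. So $v_k$ decreases while $\sigma_k<v_k$. Once $v_k\le\sigma_k$, this inequality persists and $v_k$ no longer decreases. Thus $k(h)$ is the first $k$ with $v_k\le\sigma_k$. It is nondecreasing in $h$, and \eqref{eq:sandwich} follows.
\end{proof}

\begin{lem}\label{lem:I}
Uniformly for $1\le k\le K$, we have $I_k(T)\asymp Te^{\psi(k)}$.
\end{lem}

\begin{proof}
This is clear for bounded $k$, so let $k$ be large. Choose $C_0$ so that $(k^2\log k)/C_0\le L/4$ for all $k\le K$, and put $t=2\pi e^x$.

For $L/3\le x\le L$, Theorem~\ref{thm:1} gives $P_k(x)\asymp c_0(k)(x+\tau_k)^{k^2}$. The right side is at most $e^{\psi(k)}$. Since $k^2\le L$, it has this order of magnitude when $T/2\le t\le T$. So this range contributes $\asymp Te^{\psi(k)}$.

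For $x<L/3$, apply the second part of lemma~\ref{lem:unif} with $W=(L+\tau_k)(1+2|x|/L)$. As $k^2=o(L)$, it gives $P_k(x)\ll e^{\psi(k)+|x|/4}$. This range contributes $O(T^{5/12}e^{\psi(k)})$.
\end{proof}

Therefore, for every good $k\le K$,
\begin{equation}\label{eq:good}
|\log M_k(T)-L-\psi(k)|\le B\ell+O(1).
\end{equation}

\section{The maximum}\label{sec:max}

We use the following variant of \cite[Lemma 3.3]{FGH}.

\begin{lem}\label{lem:max}
For $1\le k\le L$, we have $m_T^{2k}\ll L^3M_k(T)$.
\end{lem}

\begin{proof}
Let the maximum occur at $t_0$, and choose an interval $J\subset[0,T]$ of length $1/4$ containing $t_0$. Consider the ellipse with foci at the ends of $J$ whose semi-axes sum to $1/4$. On and inside it, $\zeta(1/2+it)$ is analytic and $O(T)$. By Bernstein's approximation theorem, there is a polynomial $q$ of degree at most $\lceil3L\rceil$ within $O(1/T)$ of $\zeta(1/2+it)$ on $J$.

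Since $m_T\ge|\zeta(1/2)|>1$, Markov's inequality gives $q'\ll L^2m_T$ on $J$. Hence $|\zeta(1/2+it)|\ge m_T(1-O(1/L))$ for $t\in J$ with $|t-t_0|\le L^{-3}$. Integrating over these $t$ proves the lemma.
\end{proof}

Together with \eqref{eq:good}, this shows that if $k$ is good and $k_T\le k\le K$, then
\begin{equation}\label{eq:upper}
\log m_T\le\frac{L+\psi(k)}{2k}+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:upper} and \eqref{eq:sandwich}, $\log m_T\le\sigma_k+o(1)$. Now $M_{k+j}(T)\le m_T^{2j}M_k(T)$, so \eqref{eq:good} gives
\[
\psi(k+j)-\psi(k)\le2j\sigma_k+2B\ell+O(j).
\]
In this range the increments \eqref{eq:step} are $(1/2+o(1))\ell$. Therefore
\[
\psi(k+j)-\psi(k)=2\sum_{i<j}\sigma_{k+i}=2j\sigma_k+(\tfrac12+o(1))\,j(j-1)\,\ell .
\]
Comparing, $j(j-1)\le4B+o(j^2)$. Since $j$ is an integer and $B$ is fixed, $j(j-1)\le4B$ once $T$ is large.
\end{proof}

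\begin{proof}[Proof of Theorem~\ref{thm:3}]
Write $n=k_T$. The upper bound for $m_T$ is \eqref{eq:upper} with $k=n$. By \eqref{eq:sandwich} and \eqref{eq:step}, $\sigma_{n-1}\ge V_T-(1/2+o(1))\ell$. Hence, by \eqref{eq:good},
\begin{equation}\label{eq:ratio}
\log m_T\ge\frac12\log\frac{M_n(T)}{M_{n-1}(T)}\ge\sigma_{n-1}-B\ell-O(1)\ge V_T-(B+1)\ell .
\end{equation}
The expansion of $\log m_T$ now follows from \eqref{eq:Vasymp}.

For $k\ge n$, the moments are log-convex in $k$, so
\[
M_n(T)\Big(\frac{M_n(T)}{M_{n-1}(T)}\Big)^{k-n}\le M_k(T)\le M_n(T)\,m_T^{2(k-n)}.
\]
Also $\log M_n(T)=2nV_T+O(\ell)$, by \eqref{eq:good} and the definition of $k_T$. Inserting \eqref{eq:ratio} and the upper bound for $m_T$ gives \eqref{eq:freeze}.
\end{proof}

\section{The frequency of large values}\label{sec:freq}

In this section we prove Theorem~\ref{thm:4}. Put $h=\log H$, $V=V(h)$ and $k=k(h)\le k_T$. Let $N(v)$ be the measure of the set of $t\in[0,T]$ with $\log|\zeta(1/2+it)|\ge v$. By \eqref{eq:step}, consecutive $\sigma_i$ differ by at least $\ell/3$ and at most $2\ell$.

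The upper bound follows from \eqref{eq:good}: for $C\ge B+1$,
\[
N(V+C\ell)\le M_k(T)e^{-2k(V+C\ell)}\ll L^{B-2C}\,T/H=o(T/H).
\]

For the lower bound, fix an integer $j\ge2B+2$. Suppose first that $k\le2j+2$. Then $V\le\sigma_k\ll\ell$, so $V-C\ell\le0$ for $C$ large. The classical second and fourth moments and the Cauchy--Schwarz inequality give $N(0)\gg T/L^2$. This exceeds $T/H$, as required.

Now let $k\ge2j+3$, and put $n=k-j-2$, so that $n\ge j+1$. We show that $M_n(T)$ comes mostly from a narrow range of values. The $t$ with $\log|\zeta|>\sigma_{n+j}$ contribute at most $e^{-2j\sigma_{n+j}}M_{n+j}(T)$. By \eqref{eq:good}, the ratio of this to $M_n(T)$ is
\[
\ll L^{2B}\exp\Big(2\sum_{i=0}^{j-1}(\sigma_{n+i}-\sigma_{n+j})\Big)\le L^{2B-j(j+1)/3}\le L^{-2}.
\]
The $t$ with $\log|\zeta|<\sigma_{n-j-1}$ contribute at most $e^{2j\sigma_{n-j-1}}M_{n-j}(T)$, and the same bound holds for that ratio. So at least half of $M_n(T)$ comes from $\sigma_{n-j-1}\le\log|\zeta|\le\sigma_{n+j}$, and
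\[
N(\sigma_{n-j-1})\ge\tfrac12M_n(T)e^{-2n\sigma_{n+j}}\gg TL^{-B}e^{\psi(n)-2n\sigma_{k-2}}.
\]
By \eqref{eq:sandwich}, $\sigma_{k-2}\le V-\ell/3$. By the definition of $V$, $\psi(n)-2nV\ge-h$. Hence
\[
N(\sigma_{n-j-1})\gg L^{2n/3-B}\,T/H\ge L\,T/H .
\]
Finally, $\sigma_{n-j-1}\ge\sigma_k-2(2j+3)\ell\ge V-(4j+6)\ell$. Theorem~\ref{thm:4} follows.

\end{document}
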